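\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainlemma}{Lemma}[section]

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Automorphism orders in finite groups and the size of abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group with an automorphism of order at least $\rho|G|$. Bors proved that the solvable radical of $G$ has index at most $\rho^{-\log_{10}60}$. We show that $G$ has a characteristic subgroup of nilpotency class at most two satisfying the same bound, an abelian characteristic subgroup of index at most $4\rho^{-2}$, and an abelian subgroup of index at most $c\rho^{-1}$ for an absolute constant $c$. The first two bounds are best possible, and so is the third up to the value of $c$. We also determine the optimal exponent in the analogue of Bors's theorem for affine maps.
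\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

By a theorem of Horo\v{s}evski\u{\i} \cite{Hor74}, every automorphism of a nontrivial finite group $G$ has order less than $|G|$. Bors studied the groups that come within a fixed factor of this bound. He showed in \cite[Theorem 1.1.1]{Bor15} that an automorphism cycle of length at least $\rho|G|$ forces $[G:\Rad(G)]\leq\rho^{-1.778\ldots}$, where $\Rad(G)$ is the solvable radical. For a cycle of an \emph{affine map} $x\mapsto gx^{\alpha}$, with $g\in G$ and $\alpha\in\Aut(G)$, he obtained the bound $\rho^{-5.906\ldots}$. In \cite{Bor17}, he extended both results from cycle lengths to orders, and proved that an automorphism of order greater than $\frac12|G|$ forces $G$ to be abelian. In \cite{Bor20}, he bounded the derived length of $\Rad(G)$ by $4\lfloor\log_2\rho^{-1}\rfloor+3$.

For $\rho\leq\frac12$, these results do not bound the index of an abelian, or even a nilpotent, subgroup, and we know of no earlier result that does. Our main theorem provides such bounds. Since cycle lengths divide the order, it also applies under the hypothesis of \cite{Bor15}.

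\begin{theorem}\label{main}
Let $\rho\in(0,1)$, and let $G$ be a finite group with an automorphism of order at least $\rho|G|$. Then:

\noindent(1) $G$ has a characteristic subgroup of nilpotency class at most $2$ and index at most $\rho^{-\log_{10}60}=\rho^{-1.778\ldots}$.

\noindent(2) Every maximal abelian characteristic subgroup of $G$ has index at most $4\rho^{-2}$.

\noindent(3) $G$ has an abelian subgroup of index at most $c\rho^{-1}$, where $c$ is an absolute constant. For solvable $G$, one may take $c=48$.
\end{theorem}

Statement (3) says that an automorphism of order $n$ always forces an abelian subgroup of order at least $n/c$. Equality holds in (1) for the alternating group $\mathcal{A}_5$, with $\rho=\frac1{10}$. The next result shows that the constant $4$ in (2) and the exponents in (2) and (3) are optimal too.

\begin{proposition}\label{sharp}
For each power $m\geq2$ of $2$, there is a group $G$ of order $2^{2m+1}$ with an automorphism of order $\rho|G|$, where $\rho=2^{1-m}(1-2^{-m})$, such that all abelian characteristic subgroups of $G$ have index at least $4\rho^{-2}(1-2^{-m})^2$, and all abelian subgroups have index at least $2\rho^{-1}(1-2^{-m})$.
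\end{proposition}

In particular, $c\geq2$. We have not been able to decide whether (3) holds with $c=2$.

Theorem \ref{main} has no analogue for affine maps, since $\F_p\rtimes\F_p^{\times}$ has an affine map of order $p(p-1)$. For these maps, we replace the exponent $5.906\ldots$ by the optimal one.

\begin{theorem}\label{affine}
If a finite group $G$ has an affine map of order at least $\rho|G|$, where $\rho\in(0,1)$, then $[G:\Rad(G)]\leq\rho^{-\log_4120}=\rho^{-3.453\ldots}$. Equality holds for the symmetric group $\mathcal{S}_5$, with $\rho=\frac14$.
\end{theorem}

Both theorems depend on the classification of finite simple groups.

\subsection{Outline}

Section \ref{tools} collects our tools. In Section \ref{reduction}, we reduce Theorem \ref{main} to a main lemma on automorphisms that centralize all components of $G$, and we prove Proposition \ref{sharp} and Theorem \ref{affine}. Section \ref{proof} contains the proof of the main lemma.

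We work with a characteristic subgroup $K$ of class at most $2$, modeled on Thompson's critical subgroups. We pass to a power of the automorphism that acts by scalars on the Sylow subgroups of $Z(K)$ and $K/Z(K)$. This power centralizes $G/K$, so its order is controlled by the exponent of $Z(K)$. The estimates lose a bounded factor at each prime, and most of the work goes into showing that these losses do not accumulate. The use of cocycles to control automorphism orders goes back to \cite{Hor74}. Our estimates for similitudes adapt those for symplectic groups in \cite{GMPS15} to vector-valued forms.

\subsection{Notation and terminology}

Groups are finite unless they are algebraic groups. Maps act on the right, and $[x,\alpha]=x^{-1}x^{\alpha}$. We write $a(G)$ for the largest order of an abelian subgroup of $G$, $\Fit(G)$ for the Fitting subgroup, and $\varphi$ for Euler's function. If $Z$ is an abelian $p$-group, we view $\Omega_1(Z)=\{z\in Z\mid z^p=1\}$ as an $\F_p$-space. Eigenvalues are taken in $\overline{\F}_p$. We set $e_1=\log_{60}6=0.4376\ldots$ and $e_2=\log_{120}30=0.7104\ldots$.

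\section{Some tools}\label{tools}

\subsection{Lemmata concerning abelian groups and cocycles}

Part (1) of the first lemma is a case of Wadsworth's extension \cite{Wad90} of Gerstenhaber's theorem on commuting matrices.

\begin{lemma}\label{ring}
Let $Z\neq1$ be an abelian $p$-group of exponent $p^e$, let $\alpha\in\Aut(Z)$, and let $\Lambda$ be the ring of endomorphisms of $Z$ generated by $\alpha$. Let $k_Z\geq1$ be minimal such that $\alpha^{k_Z}$ is a power map, and set
\[
\eta=\frac{p}{p-1}\prod_{\m}\Bigl(1-\frac1{|\Lambda/\m|}\Bigr),
\]
where $\m$ runs through the maximal ideals of $\Lambda$. Then:

\noindent(1) $|\Lambda|\leq|Z|$.

\noindent(2) $k_Z$ divides $|\Lambda^{\times}|/\varphi(p^e)=\eta|\Lambda|/p^e$.

\noindent(3) If $\xi$ is an eigenvalue of $\alpha$ on $\Omega_1(Z)$, then $\F_p(\xi)$ is a residue field of $\Lambda$. In particular, $\eta\leq1$ if $\xi\in\F_p$.
\end{lemma}

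\begin{proof}
Write $Z$ additively, with invariants $p^{n_0}\geq\dots\geq p^{n_{d-1}}$, and put $n_d=0$. The group $p^{n_j}Z$ has $j$ generators. By the Cayley--Hamilton theorem, there is thus a monic integer polynomial $f_j$ of degree $j$ with $p^{n_j}f_j(\alpha)=0$. The elements $f_0(\alpha),\dots,f_{d-1}(\alpha)$ generate $\Lambda$ additively, which gives (1). For (2), note that $k_Z$ is the order of $\alpha$ in $\Lambda^{\times}/(\mathbb{Z}/p^e\mathbb{Z})^{\times}$. For (3), map $\alpha$ to $\xi$.
\end{proof}

\begin{lemma}\label{cocycle}
Let a group $X\rtimes\langle\alpha\rangle$ act on a finite $\F_p$-space $W$. Let $\delta:X\to W$ be a nonzero cocycle that is \emph{equivariant}, i.e., $\delta(x^{\alpha})=\delta(x)^{\alpha}$ for all $x\in X$.

\noindent(1) If $\alpha^j$ centralizes $X$, then $\alpha^j$ has the eigenvalue $1$ on $W$.

\noindent(2) If $H^1(X,W)=0$, for instance if $p\nmid|X|$, then $\alpha$ has the eigenvalue $1$ on $W$.
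\end{lemma}

\begin{proof}
In (1), $\alpha^j$ fixes the values of $\delta$. In (2), write $\delta(x)=w^x-w$. Equivariance gives $w^{\alpha}-w\in C_W(X)$, so $\alpha$ fixes a nonzero element of $W/C_W(X)$.
\end{proof}

\begin{lemma}\label{singer}
Let $p\geq5$, let $d$ be odd, and let $H\leq\GL_d(p)$ be normalized by a Singer subgroup $\Sigma\cong\F_{p^d}^{\times}$. Then $H^1(H,\F_p^d)=0$.
\end{lemma}

\begin{proof}
Put $W=\F_p^d$. By Kantor's theorem \cite{Kan80}, a subgroup of $\GL_d(p)$ containing a Singer subgroup has a naturally embedded normal subgroup $Y=\GL_m(p^{d/m})$ for some $m\mid d$. Apply this to $H\Sigma$. If $H\neq1$, it suffices by inflation-restriction to find $L\unlhd H$ with $C_W(L)=0$ and $H^1(L,W)=0$.

If $m=1$, take $L=H\cap Y$. This $p'$-group is nontrivial, since otherwise $H\leq C(Y)=Y$. If $m\geq3$, take $L=\SL_m(p^{d/m})$, which lies in $H$ because $H\Sigma/H$ is abelian. After subtracting a coboundary, a cocycle $\delta$ on $L$ vanishes on the $p'$-group of diagonal matrices in $L$ with entries $\pm1$. Let $L_{ij}\cong\SL_2(p^{d/m})$ be the subgroup acting on the coordinates $i$ and $j$, with central involution $z$. Then $\delta(z)=0$, so $\delta(L_{ij})\subseteq C_W(z)$, and $L_{ij}$ acts trivially on $C_W(z)$. Thus $\delta$ restricts to a homomorphism on the perfect group $L_{ij}$, and so vanishes there. The $L_{ij}$ generate $L$, whence $\delta=0$.
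\end{proof}

\subsection{Upper bounds on orders of similitudes}\label{simil}

In this subsection, $V\neq0$ and $W$ are finite $\F_p$-spaces, and $\omega:V\times V\to W$ is an alternating bilinear map with trivial radical. A subspace is \emph{isotropic} if $\omega$ vanishes on it, and $\iota(V)$ is the largest cardinality of such a subspace. We fix $T\in\GL(V)$ and $\mu\in\F_p^{\times}$ with $\omega(xT,yT)=\mu\,\omega(x,y)$ for all $x,y\in V$.

The adjoint of $T$ is $\mu T^{-1}$. Hence $R=T+\mu T^{-1}$ is self-adjoint, and $\omega(x,xR)=\omega(x,xT)+\omega(xT,x)=0$. It follows that \emph{every subspace $x\F_p[R]$ is isotropic}.

\begin{lemma}\label{unip}
Let $\mu=1$, and let $T$ be unipotent of order $p^s$, with largest Jordan block of size $b$.

\noindent(1) If $T$ has at least two Jordan blocks, then $\iota(V)\geq p^{s+1}$.

\noindent(2) If $p$ is odd, $b\geq2$, and $T$ has at least three blocks, at least two of them of size $b$, then $\iota(V)\geq p^{s+2}$.
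\end{lemma}

\begin{proof}
Put $D=T-1$. Its adjoint is $-T^{-1}D$, so $VD^j\perp\ker D^j$ for all $j$. Let $l=\lceil b/2\rceil$, $X=VD^l$ and $Y=\ker D^l$. Then $X\subseteq Y$, so $X$ is isotropic. If $X\neq Y$, then $X$ lies in a larger isotropic subspace. If $X=Y$, then all blocks have size $b=2l$. Note that $s=\lceil\log_pb\rceil$.

For (1): If $b$ is even, we obtain an isotropic subspace of dimension at least $b/2+1\geq s+1$ in both cases. If $b$ is odd, then there are at least two blocks of size $b$. Otherwise $\ker D^{b-1}$ is a hyperplane, and for $x$ outside it, the nonzero vector $x(R-2)^{(b-1)/2}=xT^{-(b-1)/2}D^{b-1}$ is orthogonal to $x$ and to $\ker D^{b-1}$, hence to $V$. So $\dim X\geq b-1\geq s$, and $X\neq Y$.

For (2): Here $s\leq\lfloor b/2\rfloor$. We obtain dimension at least $2\lfloor b/2\rfloor+1$ if $X\neq Y$, and at least $3b/2$ if $X=Y$.
\end{proof}

The primary components $V_i$ of $R$, which we call the \emph{components of $V$}, are pairwise orthogonal and nondegenerate. Let $f_i^{j_i}$ be the minimal polynomial of $R$ on $V_i$, let $s_i$ be a root of the irreducible polynomial $f_i$, and put $q_i=|\F_p(s_i)|$. Then
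\[
\iota(V_i)\geq q_i^{j_i}\quad\text{and}\quad\iota(V)\geq\prod_i\iota(V_i).
\]
The eigenvalues of $T$ on $V_i$ are conjugates of roots of $X^2-s_iX+\mu$. We call $V_i$ \emph{split}, \emph{inert} or \emph{ramified} according as this polynomial has two, no or one root in $\F_{q_i}$. Put $\epsilon_i=-1$ for split $V_i$ and $\epsilon_i=1$ for inert $V_i$. The component with $s_i=1+\mu$, if there is one, is denoted by $V_*$. It is the sum of the generalized eigenspaces of $T$ for $1$ and $\mu$. We also use the following notation:
\begin{itemize}
\item $u_i$ is the order of the unipotent part of $T$ on $V_i$, and $u=\max_iu_i$.
\item $r_i=u_i$ if $V_i$ is ramified, and $r_i=q_iu_i$ otherwise.
\item $Q$ is the product of the $q_i$ over the unramified components.
\item $\kappa=p$ if $\dim\ker(T-\mu)\geq2$, and $\kappa=1$ otherwise.
\item $k_V\geq1$ is minimal such that $T^{k_V}$ is scalar. Thus $k_V=um$, where $m$ is the order of the semisimple part $T_s$ of $T$ modulo scalars.
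\end{itemize}

\begin{lemma}\label{weights}
We have $r_i\leq\iota(V_i)$ for all $i$, and $pr_*\leq\iota(V_*)$ if $\kappa=p$. In particular, $\kappa Qu\leq\kappa\prod_ir_i\leq\iota(V)$.
\end{lemma}

\begin{proof}
The Jordan blocks of $T$ on $V_i$ have size at most $j_i$ in the unramified case, and at most $2j_i$ in the ramified case. So $u_i\leq p^{j_i-1}$ and $u_i\leq p^{j_i}$ respectively, which gives the first claim.

Now let $\kappa=p$. If $\mu=1$, apply Lemma \ref{unip}(1) to $V_*$. If $\mu\neq1$, the generalized eigenspaces for $\mu$ and $1$ are isotropic, because the adjoint of $T-\mu$ is $-\mu T^{-1}(T-1)$. If $b$ is the largest block size for $\mu$, then by the same formula and nondegeneracy, the blocks for $1$ have size at most $b$. Hence $r_*=pu_*\leq p^b$, while the generalized eigenspace for $\mu$ has dimension at least $b+1$.
\end{proof}

We call $T$ \emph{special} if, on some component, it is a scalar multiple of a unipotent map that has only one Jordan block of maximal size.

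\begin{lemma}\label{oddsim}
Let $p$ be odd.

\noindent(1) $k_V\leq\frac32\iota(V)$. If $\mu=1$ or $\mu$ is an eigenvalue of $T$, then $k_V\leq\frac43\iota(V)$.

\noindent(2) If $\kappa=p$, then $pk_V\leq2\iota(V)$. Moreover, $pk_V\leq\frac43\iota(V)$ unless $p\mid k_V$ and $T$ is special.

\noindent(3) If $k_V$ is odd, then $\kappa k_V\leq\iota(V)$. Moreover, $\kappa k_V\leq\frac23\iota(V)$ unless $T_s$ is scalar.
\end{lemma}

\begin{proof}
An eigenvalue $\xi$ of $T$ satisfies $\xi^{q_i-1}=1$, $\xi^{q_i+1}=\mu$ or $\xi^2=\mu$ on a split, inert or ramified component respectively. Let $\ell$ be the least common multiple of $2$ and the numbers $q_i+\epsilon_i$. Then $m\mid2\ell$, and $m\mid\ell$ if $\mu$ is a square. If $\mu$ is a nonsquare, a ramified component has $q_i=p^2$, and so $\iota(V_i)\geq pr_i$.

\emph{Case $Q>1$.} We have $\ell\leq2\prod\frac12(q_i+\epsilon_i)$, where each factor is at most $\frac23q_i$. So $\ell\leq\frac43Q$. If $k_V$ is odd, then $m\mid\ell/2$, and (3) follows from Lemma \ref{weights}. We claim that $\kappa k_V\leq\frac43\iota(V)$, with one exception.

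This is clear if $\mu$ is a square, so let $\mu$ be a nonsquare. If there is a ramified component, then $\kappa k_V\leq\frac83\kappa Qu\leq\frac8{3p}\iota(V)$. Assume there is none. If there is only one component, then $m\mid q_1+\epsilon_1$. If there are several and one is split, then $2\ell\leq4\cdot\frac12\cdot\frac23Q$. In both cases $m\leq\frac43Q$. The exception is that there are several components, all inert. Then $\mu$ is not an eigenvalue. If the $q_i$ are all equal, then $\ell\leq\frac49Q$, and otherwise $\ell\leq2\cdot\frac23\cdot\frac59Q$. So $m\leq\frac{40}{27}Q<\frac32Q$. This proves (1) and (2).

\emph{Case $Q=1$.} Now $m\leq2$, and for $m=1$ everything follows from Lemma \ref{weights}. Let $m=2$. Then there are two components or $\mu$ is a nonsquare, so $\iota(V)\geq pu$, which gives (1). If $\kappa=p$, then $\mu=1$ and $V=V_*\perp V_-$, where $-T$ is unipotent on $V_-$. We get $pk_V=2pu\leq2\iota(V)$. If $p\nmid k_V$, or if $T$ is not special, then $\iota(V_-)\geq pu_-$, trivially or by Lemma \ref{unip}(1). In that case $\iota(V)\geq p^2u$, and (2) follows.
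\end{proof}

\subsection{Maximal abelian characteristic subgroups}\label{structure}

Let $G$ be a finite group, and let $A$ be maximal among its abelian characteristic subgroups. Put $C=C_G(A)$ and $K=\Fit(C)$. Let $E$ be the product of the quasisimple subnormal subgroups of $C$, and set
\[
N=KE,\qquad h=[G:N].
\]
Thus $N$ is the generalized Fitting subgroup of $C$. We have $[K,E]=1$, $K\cap E=Z(E)$ and $C_C(N)=Z(K)$; see \cite[Section 9A]{Isa08}. By maximality, every abelian characteristic subgroup of $G$ contained in $C$ lies in $A$. In particular, $Z(E)\leq Z(K)=A=C_G(N)$.

\begin{lemma}\label{struct}
Let $P$ be a Sylow subgroup of $K$, and let $V=P/Z(P)$.

\noindent(1) $K$ has class at most $2$, and $V$ is elementary abelian. Commutation induces a nondegenerate alternating map $\omega:V\times V\to\Omega_1(Z(P))$, and $a(P)=|Z(P)|\,\iota(V)$.

\noindent(2) $\omega$ is nondegenerate on every $\Aut(G)$-invariant subspace of $V$.

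\noindent(3) If $V=V'\perp V''$, then $\iota(V')^2\leq|V'|$.

\noindent(4) The elements of $G$ centralizing $A$, $K/A$ and $E$ are exactly those of $K$.
\end{lemma}

\begin{proof}
For (1): If $K$ had class $n\geq3$, then $\gamma_{n-1}(K)$ would be abelian, hence central in $K$, a contradiction. If $V$ had exponent $p^j$ with $j\geq2$, then the $p^{j-1}$-th powers in $P$ would generate an abelian subgroup not contained in $Z(P)$. The rest is clear.

For (2): The preimage in $P$ of the radical of such a subspace is abelian and characteristic in $G$.

For (3): By the theorem of Chermak and Delgado \cite[Section 1G]{Isa08}, the maximum of $|H||C_P(H)|$ over $H\leq P$ is attained at an abelian characteristic subgroup containing $Z(P)$. Here that subgroup must be $Z(P)$. If $H$ is the preimage of an isotropic $U\leq V'$, we get $|U|\cdot|U||V''|\leq|V|$.

For (4): These elements form a normal subgroup $Y\geq K$ of $C$. The group $Y/C_Y(K)$ embeds in $\operatorname{Hom}(K/A,A)$, and $C_Y(K)=A\leq Z(Y)$. So $Y$ is nilpotent.
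\end{proof}

\subsection{A result on quasisimple groups}

For a quasisimple group $L$, put $b(L)=a(L)/|Z(L)|$. The following proof uses Lang's theorem in the same way as \cite{GMPS15}.

\begin{lemma}\label{quasi}
There is a positive integer $M$ such that $\ord(x^M)\leq b(L)$ for all quasisimple groups $L$ and all $x\in\Aut(L/Z(L))$.
\end{lemma}

\begin{proof}
Let $S=L/Z(L)$. Cyclic subgroups of $S$ have abelian preimages, so the inequality holds whenever $x^M$ is inner. We may therefore discard the alternating groups and finitely many other $S$. So let $S$ be of Lie type, of untwisted rank $r$ over $\F_q$, $q=p^f$, with $p\nmid|Z(L)|$. Then $b(L)$ is at least the order of any abelian $p$-subgroup of $S$. In particular, $b(L)\geq q$. For the facts on $S$ used here, see \cite[Sections 2.5, 3.3 and 6.1]{GLS98}.

If $r\geq21$, then $S$ is classical, and the center of the unipotent radical of a suitable maximal parabolic subgroup has order at least $q^{r^2/4}$. As $S$ is a section of $\GL_{2r+1}(q^2)$ and $|\Out(S)|\leq2f(r+1)\leq q^r$, we get $\ord(x)\leq q^{5r+2}\leq b(L)$.

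Let $r\leq20$. The inner-diagonal automorphisms of $S$ form a group $\mathbf{G}^F$, with $\mathbf{G}$ simple of adjoint type, in which $S$ has bounded index. The standard $p$-power Frobenius map $\phi$ has order $f'\leq3f$ on $S$, and $x^6\in\mathbf{G}^F\langle\phi\rangle$. Choose a generator $y=g\phi^i$ of $\langle x^6\rangle$ with $g\in\mathbf{G}^F$ and $i\mid f'$, and put $l=f'/i$. If $l<6\dim\mathbf{G}$, then a bounded power of $x$ is inner.

Otherwise, note that $y^l\in\mathbf{G}^F$ is fixed by the Steinberg endomorphism $g\phi^i$ of $\mathbf{G}$. By Lang's theorem, the fixed point group of that endomorphism is isomorphic to $\mathbf{G}^{\phi^i}$, which has order at most $p^{i\dim\mathbf{G}}\leq\sqrt q$. So $\ord(x^6)\leq3f\sqrt q$, which is at most $q$ for all but finitely many $q$.
\end{proof}

\section{Reduction to the main lemma}\label{reduction}

We keep the notation of Subsection \ref{structure}. The main lemma reads as follows.

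\begin{mainlemma}\label{mainlem}
Let $\alpha\in\Aut(G)$ centralize $E$. Then:

\noindent(1) $\ord(\alpha)\leq|K|\,h^{e_1}$.

\noindent(2) $\ord(\alpha)\leq2|A|\sqrt{[K:A]\,h}$.

\noindent(3) $\ord(\alpha)\leq48\,a(K)$.
\end{mainlemma}

\begin{proof}[Proof of Theorem \ref{main}, assuming Lemma \ref{mainlem}]
Let $\ord(\alpha)\geq\rho|G|$, and let $k_E$ be the order of $\alpha$ on $E$. As $E$ is perfect, $k_E$ is also the order of $\alpha$ on $E/Z(E)\cong N/K$. Bors's bound \cite[Theorem 1.1.1(3)]{Bor17}, applied to a group $H$ with $\Rad(H)=1$, says that automorphisms of $H$ have order at most $|H|^{e_1}$. Hence $k_E\leq[N:K]^{e_1}\leq[N:K]^{1/2}$. Applying Lemma \ref{mainlem} to $\alpha^{k_E}$, we obtain
\[
\rho|G|\leq|K|\,[G:K]^{e_1}\quad\text{and}\quad\rho|G|\leq2|A|\sqrt{[G:A]}.
\]
Since $1/(1-e_1)=\log_{10}60$, these inequalities give (1), with the subgroup $K$, and (2).

For (3), let $L_1,\dots,L_n$ be the quasisimple factors of $E$. Abelian subgroups of maximal order in $K,L_1,\dots,L_n$ commute with each other and contain the respective centers. So $a(G)\geq a(K)\prod_ib(L_i)$. Suppose that $L_i$ lies in an $\alpha$-orbit of length $l$. By Lemma \ref{quasi}, the order of $\alpha^M$ on the product of this orbit is at most $l\,b(L_i)\leq b(L_i)^l$. Hence $k_E\leq M\prod_ib(L_i)$, and $\ord(\alpha)\leq48M\,a(G)$. For solvable $G$, we have $k_E=1$.
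\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The outer automorphism group of an extraspecial group $2^{1+2n}_{\pm}$ is $O^{\pm}_{2n}(2)$ \cite{Win72}. In particular, $2^{1+2n}_-$ has an automorphism of order $2^n+1$. Let $G$ be the central product of the dihedral group of order $8$ and the groups $2^{1+2n}_-$ for $n=1,2,4,\dots,m/2$. The dihedral factor has an automorphism of order $4$, and the Fermat numbers $2^n+1$ are pairwise coprime with product $2^m-1$. So $G$ has an automorphism of order $4(2^m-1)=\rho|G|$.

As $G$ is extraspecial of order $2^{2m+1}$, its abelian subgroups have index at least $2^m$. As $\Aut(G)$ is irreducible on $G/Z(G)$, its abelian characteristic subgroups have index at least $2^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
We use two results of Bors. First, the largest order of an affine map, divided by the group order, does not decrease on passing from $G$ to $H=G/\Rad(G)$ \cite[Section 4 of the arXiv version]{Bor17}. Second, let $T$ be a direct power of a nonabelian simple group, with $T\not\cong\PSL_2(p)$ for all primes $p$. Then affine maps of $\Aut(T)$ have order at most $|T|^{2/3}$ \cite[Theorem 2.2.3 and Lemma 3.1(2)]{Bor15}. Since $1/(1-e_2)=\log_4120$, it suffices to show that affine maps of $H$ have order at most $|H|^{e_2}$.

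Write $\Soc(H)=\prod_iT_i$, where the $T_i$ are powers of pairwise nonisomorphic simple groups. Both $H$ and $\Aut(H)$ embed in $\prod_i\Aut(T_i)$. So an affine map of $H$ has the form $x\mapsto sxt^{-1}$, with $s=(s_i)$ and $t=(t_i)$ in this product and $st^{-1}\in H$. Its order divides $\lcm_io_i$, where $o_i=\lcm(\ord(s_i),\ord(t_i))$ is the order of the affine map $x\mapsto s_ixt_i^{-1}$ of $\Aut(T_i)$.

Let $T_i=\PSL_2(p)$ with $p\geq5$ prime. Element orders in $\PGL_2(p)$ divide $p$, $p-1$ or $p+1$. So either $o_i\leq\frac12p(p+1)$, or $\{\ord(s_i),\ord(t_i)\}=\{p,p\pm1\}$. In the latter case, we call $i$ \emph{large}; then $o_i$ is even and $s_it_i^{-1}\notin T_i$. Moreover,
\[
p(p+1)\leq\bigl(p(p^2-1)\bigr)^{e_2}=(2|T_i|)^{e_2},
\]
since equality holds for $p=5$ and $\log(p(p+1))/\log(p-1)$ is decreasing.

Thus $o_i\leq|T_i|^{e_2}$ for all $i$ that are not large, and $o_i\leq(2|T_i|)^{e_2}\leq2|T_i|^{e_2}$ for all large $i$. If no $i$ is large, we are done. Otherwise $|H|\geq2|\Soc(H)|$. All large $o_i$ but one can be halved without changing the relevant product bound on the least common multiple, because they are even. So $\lcm_io_i\leq(2|\Soc(H)|)^{e_2}\leq|H|^{e_2}$.

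For equality, take $s,t\in\mathcal{S}_5$ of orders $5$ and $6$.
\end{proof}

\section{Proof of the main lemma}\label{proof}

Throughout this section, $\alpha\in\Aut(G)$ centralizes $E$. Then $[G,\alpha]\leq C_G(E)$ and $C_N(E)=K$. So $\alpha$ has the same order on $G/K$ as on $G/N$.

\subsection{Useful observations for all primes}

Fix a prime $p$ dividing $|K|$. Let $P$ be the Sylow $p$-subgroup of $K$, let $Z=Z(P)$ have exponent $p^e$, and put $V=P/Z$. Define $\Lambda$, $k_Z$ and $\eta_p=\eta$ as in Lemma \ref{ring}, so that
\begin{equation}\label{kZ}
k_Z\leq\eta_p|Z|/p^e\quad\text{and}\quad\eta_p<\tfrac p{p-1}.
\end{equation}
The automorphism $\alpha^{k_Z}$ acts on $\Omega_1(Z)$ as a scalar $\mu$, so it induces on $V$ a map $T$ as in Subsection \ref{simil}. We use the notation introduced there, with $k_V=\kappa=\iota(V)=1$ if $V=0$. Note that $\alpha$ preserves each component $V_i$. Set
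\[
k_p=k_Zk_V,\qquad d_p=|Z|\sqrt{|V|}.
\]
By Lemma \ref{struct}, $a(P)=|Z|\iota(V)\leq d_p$.

By a \emph{cocycle at $p$}, we mean a nonzero equivariant cocycle $G/N\to\Omega_1(Z)$. We call $p$ \emph{exceptional} if $\eta_p>1$ and there is a cocycle at $p$. We put $\eta_p^*=\eta_p$ for exceptional $p$, and $\eta_p^*=1$ otherwise. So $\eta_p\leq\eta_p^*$ whenever there is a cocycle at $p$.

\begin{lemma}\label{exc}
Let $p$ be exceptional. Then $p\mid h$, and $T$ is not special. If $p$ is odd, then $h\geq7$. If $p=2$, then $h\geq4$, and $\eta_2\leq\frac32$ for $h\in\{4,12\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{ring}(3), $\alpha$ has no eigenvalue in $\F_p$ on $\Omega_1(Z)$. So $p\mid h$ by Lemma \ref{cocycle}(2). Suppose that $T$ is special, with unipotent part $1+D$ on the relevant component $V_i$ and largest block of size $b$. Then $V_iD^{b-1}$ and $V_i/\ker D^{b-1}$ are lines, so $\omega(V_iD^{b-1},V_i)$ is an $\alpha$-invariant line in $\Omega_1(Z)$, a contradiction.

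If $p$ is odd and $h\leq6$, or if $p=h=2$, then the exponent of $\Aut(G/N)$ divides $p(p-1)$. Lemma \ref{cocycle}(1) then yields an eigenvalue in $\F_p$, a contradiction. If $p=2$ and $h\in\{4,12\}$, then the exponent of $\Aut(G/N)$ divides $12$. So $\alpha$ has an eigenvalue of order $3$, and $\F_4$ is a residue field of $\Lambda$.
\end{proof}

Let $k$ be a multiple of $k_p$ such that $\beta=\alpha^k$ centralizes $G/K$. There are two choices of interest. By Lemma \ref{struct}(4), we can always take $k=\lcm_qk_q$, where $q$ runs through the prime divisors of $|K|$. If $h=1$, we can take $k=k_p$.

Put $\bar G=G/O_{p'}(K)$, view $P$ as a subgroup of $\bar G$, and let $t_p$ be the order of $\beta$ on $\bar G$. If $p^e>2$, then $xZ\mapsto x^{p^e}$ is an $\Aut(G)$-equivariant homomorphism $\psi:V\to\Omega_1(Z)$. We denote its kernel by $V_0$.

\begin{lemma}\label{types}
One of the following holds.

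\noindent(I) $t_p$ divides $\varphi(p^e)$.

\noindent(II) $t_p=p^e$, or $p$ is odd, $t_p=2p^e$, and $\beta$ acts as $-1$ on $V\neq0$. Moreover, there is a cocycle at $p$ or a nonzero $\alpha$-equivariant homomorphism $V\to\Omega_1(Z)$.

\noindent(III) $t_p=p^{e+1}$, $\beta$ centralizes $V\neq0$ and $\Omega_1(Z)$, and there is a cocycle at $p$. If $p^e>2$, then $\kappa=p$, and $[x,\beta]Z\notin V_0$ for some $x\in\bar G$.
\end{lemma}

\begin{proof}
The automorphism $\beta$ acts on $Z$ as the $\nu$-th power map and on $V$ as a scalar $\lambda$, where $\nu\equiv\lambda^2\pmod p$ if $V\neq0$. Let $\sigma$ and $\tau$ be the $p'$-part and the $p$-part of $\beta$ on $\bar G$. By coprime action, $\sigma^{p-1}=1$ and $\bar G=P\,C_{\bar G}(\sigma)$.

If $\tau'\in\langle\tau\rangle$ and $[x,\tau']\in Z$, then $[x,\tau'^{\,j}]=[x,\tau']^{1+n+\dots+n^{j-1}}$ for some $n\equiv1\pmod p$. Therefore,
\begin{equation}\label{norm}
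[x,\tau'^{\,p^i}]\text{ is a power of }[x,\tau']^{p^i}\quad\text{for all }i\geq0.
\end{equation}

Suppose that $\nu\not\equiv1\pmod p$. Then $C_P(\sigma)=1$, so $\tau$ centralizes $C_{\bar G}(\sigma)$. Also, $\tau^{p^{e-1}}$ centralizes $Z$ and $V$. Its action on $P$ is thus given by a homomorphism $V\to Z$ commuting with $\sigma$, and this is zero, since $\lambda\neq\lambda^2$ if $V\neq0$. So (I) holds.

Suppose that $\nu\equiv1\pmod p$, and that $V=0$ or $\lambda=-1\neq1$. Then $[x,\tau]\in Z$ for all $x\in P\cup C_{\bar G}(\sigma)$, so $\tau^{p^e}=1$ by \eqref{norm}. Also $\sigma^2=1$, with $\sigma=1$ if $V=0$.

In the remaining case, $\lambda=1$ and $\beta=\tau$. Then $\beta^p$ centralizes $\bar G/Z$, so $t_p\mid p^{e+1}$ by \eqref{norm}.

In all cases, (I) holds if $p^e\nmid t_p$. So let $p^e\mid t_p$. Then $\gamma=\beta^{t_p/p}$ has order $p$ on $\bar G$ and centralizes $Z$ and $V$. If $\gamma$ does not centralize $P$, then $xZ\mapsto[x,\gamma]$ is a nonzero equivariant homomorphism $V\to\Omega_1(Z)$. If it does, then $[\bar G,\gamma]\leq C_P(P)=Z$, and $x\mapsto[x,\gamma]$ induces a cocycle at $p$. For $t_p=p^{e+1}$, the second alternative holds by \eqref{norm}.

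It remains to treat $t_p=p^{e+1}$ with $p^e>2$. For $x\in\bar G$, put $v=[x,\beta]$ and $v_1=[x,\beta^p]=vv^{\beta}\cdots v^{\beta^{p-1}}$. The factors lie in the abelian group $\langle v\rangle Z$. Suppose that $v^{p^e}=1$. If $e\geq2$, then $v^{p^{e-1}}\in\Omega_1(Z)$ is fixed by $\beta$, so $v_1^{p^{e-1}}=v^{p^e}=1$. If $e=1$, then $p$ is odd and $v_1=v^p[v,\beta]^{p(p-1)/2}=1$. Either way, $[x,\beta^{p^e}]=1$ by \eqref{norm}. Hence $vZ\notin V_0$ for some $x$.

In particular, $V(T-\mu)\subseteq V_0\neq V$. Suppose that $\kappa=1$. Then $V_0=V(T-\mu)$ is a hyperplane. Since $\ker(T-\mu)\neq0$ is orthogonal to $V(T-1)$, there is a vector $y\neq0$ fixed by $T$, and $y\perp V(T-\mu)$. So $y$ lies in the radical of $V_0$ or in that of $V$, contradicting Lemma \ref{struct}(2).
\end{proof}

\subsection{Case: $p$ is odd}

Set $t_p^*=\frac12\varphi(p^e)$, $p^e$ or $p^{e+1}$ in case (I), (II) or (III) respectively. Then $t_p\mid2t_p^*$.

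\begin{proposition}\label{odd}
There is $\theta_p\in[1,2]$ with $k_pt_p^*\leq\theta_p\eta_p^*a(P)$ such that:

\noindent(1) $\theta_p=1$ if $k_p$ is odd, $\theta_p\leq\sqrt h$ if $h\geq2$, and $\theta_p\leq\frac32$ if $p$ is exceptional.

\noindent(2) $k_pt_p\leq3\eta_p^*a(P)$, and $k_pt_p\leq2a(P)$ if $h=1$.
\end{proposition}

\begin{proof}
We combine \eqref{kZ} with Lemma \ref{oddsim}. In case (I), $k_pt_p^*\leq\frac12|Z|k_V\leq a(P)$, and we take $\theta_p=1$.

In case (II), $k_pt_p^*\leq\eta_p|Z|k_V$. Suppose that there is a cocycle at $p$. Then $h\geq2$, and we can take $\theta_p=\frac32$. If $h=2$, then $\mu=1$ by Lemma \ref{cocycle}(2), and we take $\theta_p=\frac43$ instead.

Suppose that there is no cocycle at $p$. Then there is a nonzero equivariant homomorphism $V\to\Omega_1(Z)$. It vanishes on $V(T-\mu)$, so $\mu$ is an eigenvalue of $T$. It also commutes with $\beta$, which forces $t_p=p^e$. If $\kappa=p$, then $\eta_pk_V\leq\frac32\cdot\frac2p\iota(V)$, and we take $\theta_p=1$. If $\kappa=1$, then the image of the homomorphism is an $\alpha$-invariant line. So $\eta_p\leq1$, and we take $\theta_p=\frac43$.

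In case (III), $h\geq2$, $\kappa=p$ and $k_pt_p^*\leq\eta_p^*|Z|\,pk_V$. We can take $\theta_p=2$, and we take $\theta_p=\frac43$ if $p\nmid k_V$ or $T$ is not special. The latter holds for exceptional $p$. We claim that $p\nmid k_V$ if $h\leq3$. Otherwise $\beta_1=\alpha^{k/p}$ is a power of $\alpha^{k_Z}$, so it acts on $V/V_0$ as a scalar. This scalar is $1$, since its $p$-th power is. Also $\beta_1$ centralizes $G/K$, where $\alpha$ has order at most $2$. Hence $\beta=\beta_1^p$ centralizes the quotient of $\bar G$ by the preimage of $V_0$, contradicting (III).

If $k_p$ is odd, Lemma \ref{oddsim}(3) allows us to take $\theta_p=1$ in all cases. This proves (1). For (2), note that $\theta_p\leq\frac32$ whenever $t_p\neq t_p^*$, and that there is no cocycle at $p$ if $h=1$.
\end{proof}

\subsection{Case: $p=2$}

Now $\mu=1$, the only possible ramified component is $V_*$, and $m$ divides $\lcm_i(q_i+\epsilon_i)$.

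\begin{lemma}\label{twosim}
We have $k_V\leq2\iota(V)$ and $\kappa\eta_2k_V\leq2\sqrt{|V|}$.
\end{lemma}

\begin{proof}
Let $\mathcal{J}$ be a set of indices of inert components. Let $\mathcal{I}\subseteq\mathcal{J}$ be maximal such that the numbers $q_i+1$, $i\in\mathcal{I}$, are pairwise coprime. Each further $q_i+1$ shares a factor at least $3$ with one of these, so
\[
\lcm_{i\in\mathcal{J}}(q_i+1)\leq\prod_{i\in\mathcal{J}}q_i\cdot\prod_{i\in\mathcal{I}}(1+q_i^{-1}).
\]
If some of the $q_i$, $i\in\mathcal{I}$, are powers of $q$, then by coprimality their exponents have distinct $2$-adic valuations. They therefore contribute less than $\prod_{v\geq0}(1+q^{-2^v})=(1-q^{-1})^{-1}$ to the last product. Taking all inert components and $q=2$, we get $k_V\leq2\prod_ir_i\leq2\iota(V)$.

For the second inequality, recall that $\sqrt{|V_i|}\geq\iota(V_i)\geq q_i^{j_i}$ by Lemma \ref{struct}(3). If $V_i$ is inert, then $|V_i|$ is a power of $q_i^2$. Let $\mathcal{J}$ correspond to the inert components with $|V_i|=q_i^{2j_i}$. The other inert components satisfy $(q_i+1)u_i\leq q_i^{j_i+1}\leq\sqrt{|V_i|}$. With Lemma \ref{weights}, this gives
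\[
\kappa k_V\leq\sqrt{|V|}\prod_{i\in\mathcal{I}}(1+q_i^{-1}).
\]

For $i\in\mathcal{I}$, the minimal polynomial of $T$ on $V_i$ has degree $\dim V_i$. So $\alpha$ acts on $V_i$ as a polynomial $g(T)$. Write $g(T)g(T^{-1})=\tilde g(R)$. Then $\omega(x,y)^{\alpha}=\omega(x\tilde g(R),y)$ for $x,y\in V_i$. Hence $\alpha$ has an eigenvalue in $\F_{q_i}$ on $\Omega_1(Z)$, and $q_i$ is a power of $|\Lambda/\m|$ for some maximal ideal $\m$. Grouping the $i\in\mathcal{I}$ according to $\m$, we obtain $\eta_2\prod_{i\in\mathcal{I}}(1+q_i^{-1})\leq2$.
\end{proof}

Set $t_2^*=\max(t_2,2^e)$. This is an even multiple of $t_2$.

\begin{proposition}\label{even}
We have $k_2t_2^*\leq8a(P)$ and $k_2t_2^*\leq2\theta_2d_2$, where either $\theta_2=1$, or $\theta_2=2$, $k_2$ is even, $h\geq4$ and $|V|\geq16$.
\end{proposition}

\begin{proof}
By \eqref{kZ} and Lemma \ref{twosim}, the first inequality holds, and so does the second with $\theta_2=2$. We can take $\theta_2=1$ if $t_2\leq2^e$ or $\kappa=2$. By Lemma \ref{types}, we may thus assume that $e=1$, $t_2=4$ and $\kappa=1$.

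By \eqref{norm}, $\beta$ does not centralize $P$. So $\phi:xZ\mapsto[x,\beta]$ is a nonzero equivariant homomorphism $V\to Z$. It vanishes on $V(T-1)$, hence on all components other than $V_*$. Thus $T$ is a single Jordan block on $V_*$, of size at least $2$, and $k_2$ is even.

On $V_*$, the map $\alpha$ is a polynomial in $T$, so it is unipotent. The square of a unipotent map on $V_*$ has at least two blocks, so $k_Z$, the order of $\alpha$ on $Z$, is odd. Let $Z_1=C_Z(\alpha)$. The odd part of $\alpha$ centralizes $V_*$ and has $Z_1$ as its group of fixed points in $Z$. Therefore $Z_1$ contains $\omega(V_*,V_*)$, $\phi(V)$, and $w^2$ for every $wZ\in V_*$.

If $|Z_1|\geq4$, then $Z=Z_1\times[Z,\alpha]$ and Lemma \ref{ring}(1) give $|\Lambda|\leq2|[Z,\alpha]|\leq\frac12|Z|$. This improves \eqref{kZ} by a factor $2$, and we can take $\theta_2=1$.

So let $Z_1=\langle z\rangle$ have order $2$. Then $V_*$ is a symplectic space, and $\phi=\omega(\cdot,wZ)$ for some $wZ\in V_*$. On $\bar G$, write $\beta$ as conjugation by $w$ followed by $\beta'$. Then $\beta'$ centralizes $P$ and $\bar G/P$. So $\beta'^2=1$, and $\beta'$ commutes with conjugation by $w$. Hence $\beta^2\neq1$ is conjugation by $w^2$, and $w^2=z$ is not central in $G$.

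The conjugacy class of $z$ is $\alpha$-invariant. Apart from $z$, it contains an $\alpha$-orbit of odd length greater than $1$, so $h\geq4$. Finally, $P'\neq\langle z\rangle$, so $V\neq V_*$. Every component has dimension at least $2$, whence $|V|\geq16$.
\end{proof}

If $|K|$ is odd, we put $k_2=t_2=d_2=\theta_2=1$ and $t_2^*=2$. The inequalities of Proposition \ref{even} then remain true.

\subsection{Proof of statements (1) and (2)}

Unless stated otherwise, we now take $k=\lcm_pk_p$. The subgroups $O_{p'}(K)$ intersect trivially, so $\beta$ has order $\lcm_pt_p$. Since $t_2^*$ is even and $t_p\mid2t_p^*$,
\begin{equation}\label{total}
\ord(\alpha)\leq k\cdot\lcm_pt_p\leq k\prod_pt_p^*.
\end{equation}
Let $\pi$ be the set of odd exceptional primes.

\begin{proof}[Proof of Lemma \ref{mainlem}(1)]
We have $k_pt_p\leq\eta_p^*|P|$ for all $p$. For $V=0$, this follows from \eqref{kZ} and Lemma \ref{types}. For $V\neq0$, it follows from Propositions \ref{odd}(2) and \ref{even}, as $|V|\geq p^2$. By \eqref{total}, it remains to show that $\prod_p\eta_p^*\leq h^{e_1}$. We use Lemma \ref{exc} throughout.

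For odd $p$, we have $\frac p{p-1}\leq p^{e_1}$. This settles the case where $2$ is not exceptional, so assume that it is. If $\pi$ contains a prime $p\geq5$, we use in addition that $2\cdot\frac p{p-1}\leq(2p)^{e_1}$. If $\pi=\emptyset$, then $h=4$ or $h\geq6$, and we use $\frac32\leq4^{e_1}$ or $2\leq6^{e_1}$. If $\pi=\{3\}$, then $h=12$ or $h\geq18$, and we use $\frac94\leq12^{e_1}$ or $3\leq18^{e_1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlem}(2)]
Put $D=\prod_pd_p=|A|\sqrt{[K:A]}$. We must show that $\ord(\alpha)\leq2D\sqrt h$.

If $h=1$, take $k=k_p$ separately for each $p$. Then $\ord(\alpha)$ divides $\lcm_p(k_pt_p)$. By Propositions \ref{odd} and \ref{even}, we have $k_pt_p\leq2d_p$, and $k_pt_p\leq d_p$ if $k_pt_p$ is odd. So the least common multiple is at most $2D$.

Let $h\geq2$, and put $\Theta=\max_p\theta_p\leq\min(2,\sqrt h)$. As $\theta_p\leq2$, with $\theta_p=1$ whenever $k_p$ is odd, we have $k\prod_p\theta_p\leq\Theta\prod_pk_p$. So \eqref{total} and the two propositions give
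\[
\ord(\alpha)\leq2D\,\Theta\prod_{p\in\pi}\frac p{p-1}.
\]
If $\pi=\emptyset$, we are done. Otherwise, we check that $2\prod_{p\in\pi}\frac p{p-1}\leq\sqrt h$. By Lemma \ref{exc}, $h\geq9$ if $\pi=\{3\}$, and $h\geq7$ if $\pi=\{p\}$ with $p\geq5$, which suffices. If $|\pi|\geq2$, the inequality follows from $h\geq\prod_{p\in\pi}p$ and $2\cdot\frac32\cdot\frac54<\sqrt{15}$.
\end{proof}

\subsection{Proof of statement (3)}

Here no power of $h$ is available to absorb the factors $\eta_p^*$. We show that they are compensated by common divisors of the numbers $k_p$.

\begin{lemma}\label{common}
Let $p\geq5$ be such that $k_p$ is odd and $k_pt_p^*>a(P)$. Then $\gcd(k_p,k_q)>1$ for some prime $q\neq p$.
\end{lemma}

\begin{proof}
By Proposition \ref{odd} and its proof, $p$ is exceptional and case (II) or (III) holds. Thus $t_p^*\leq\kappa p^e$, and $k_Vt_p^*\leq\iota(V)p^e$ by Lemma \ref{oddsim}(3). With \eqref{kZ}, the hypothesis gives
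\begin{equation}\label{tight}
k_Z>|Z|/p^e\quad\text{and}\quad k_Vt_p^*>\tfrac45\iota(V)p^e.
\end{equation}

\emph{Step 1: $Z$ is the additive group of a field.} By \eqref{tight} and Lemma \ref{ring}, $|\Lambda|=|Z|$, and $\alpha$ generates $\Lambda^{\times}/(\mathbb{Z}/p^e\mathbb{Z})^{\times}$. This group has odd order $k_Z$. So $\Lambda$ is local, with residue field $\F_{p^d}$ for some odd $d$, and $d\geq3$ because $\eta_p>1$. The abelian group $\Lambda^{\times}$ has two generators, and its section $(1+\m)/(1+\m^2)\cong\m/\m^2$ is an $\F_{p^d}$-space. Hence $\m=0$. So $e=1$, $Z\cong\Lambda=\F_{p^d}$, $k_p$ is a multiple of $k_Z=(p^d-1)/(p-1)$, and $\alpha$ acts on $Z$ as multiplication by a generator $\xi$ of $\F_{p^d}^{\times}$ modulo $\F_p^{\times}$.

\emph{Step 2: $V=0$.} Suppose not. By \eqref{tight} and Lemma \ref{oddsim}(3), $T$ is a scalar multiple of a unipotent isometry, of order $k_V=p^s$ and with largest block size $b$, say. As $T$ is not special, it has at least two blocks of size $b$. So $\iota(V)\geq p^{s+1}$ by Lemma \ref{unip}(1), and \eqref{tight} excludes case (II).

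In case (III), \eqref{tight} gives $\iota(V)\leq p^{s+1}$. The map $\psi$ is onto the irreducible module $Z$ and vanishes on $V(T-\mu)$. So $T$ has at least $d\geq3$ blocks. By Lemma \ref{unip}(2), $b=1$, and so $\iota(V)=p$.

If $V_0\neq0$, then $\dim V_0\geq2$ by Lemma \ref{struct}(2). For $x\neq0$, the kernel of $\omega(x,\cdot):V\to Z$ then has dimension at least $2$, contradicting $\iota(V)=p$. So $V\cong Z$ as an $\alpha$-module, and $\omega$ maps the exterior square of $Z$ onto $Z$. Comparing eigenvalues, we get $\xi=\xi^{p^i+p^j}$ for some $0\leq i<j<d$. But $0<p^i+p^j-1<k_Z$, while $k_Z$ divides the order of $\xi$. This is a contradiction.

\emph{Step 3.} Suppose that $k_p$ is coprime to $k'=\lcm_{q\neq p}k_q$, and put $\gamma=\alpha^{k'}$. Then $\gamma$ still generates $\F_{p^d}^{\times}$ modulo $\F_p^{\times}$. In particular, it has no nontrivial fixed point in $Z$.

Let $H\unlhd G$ consist of the elements centralizing $E$ and the Sylow $q$-subgroups of $A$ and $K/A$ for all $q\neq p$. Then $[G,\gamma]\leq H$. By Step 2 and Lemma \ref{struct}(4), $H/K$ embeds in $\GL(Z)$, and its image is normalized by $\F_{p^d}^{\times}$. So $H^1(H/K,Z)=0$ by Lemma \ref{singer}.

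Let $\delta$ be a cocycle at $p$, viewed as a function on $G$. By Lemma \ref{cocycle}(2), applied to $H/K$ and $\gamma$, it vanishes on $H$. It is therefore constant on the cosets of $H$. Hence $\delta(x)^{\gamma}=\delta(x^{\gamma})=\delta(x)$ for all $x\in G$. So $\delta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlem}(3)]
Let $x$ be the number of primes $p\geq5$ for which $k_p$ is even. For these, $k_pt_p^*\leq2a(P)$ by Proposition \ref{odd}, since $\frac32\cdot\frac54<2$. Let $y$ be the number of primes satisfying the hypothesis of Lemma \ref{common}. For these, $k_pt_p^*\leq\frac54a(P)$. All other $p\geq5$ satisfy $k_pt_p^*\leq a(P)$. For $p=2$ and $p=3$, we have the bounds $8a(P)$ and $3a(P)$ respectively.

If an odd prime divides exactly $j\geq2$ of the numbers $k_p$, it contributes a factor at least $3^{j-1}\geq3^{j/2}$ to $\prod_pk_p/k$. By Lemma \ref{common}, these $j$ add up to at least $y$. The prime $2$ contributes at least $2^{x-1}$. So \eqref{total} yields
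\[
\ord(\alpha)\leq\frac{\prod_pk_pt_p^*}{2^{x-1}3^{y/2}}\leq\frac{8\cdot3\cdot2^x(5/4)^y}{2^{x-1}3^{y/2}}\,a(K)\leq48\,a(K).\qedhere
\]
\end{proof}

\end{document}
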